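\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\mathrm{e}}

\title[Square-Root Cancellation for Quartic Weyl Sums]{A Short Proof of Local Square-Root Cancellation for Quartic Weyl Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~Fang, S.~Fang, Guo and He proved that quartic Weyl sums exhibit square-root cancellation in $L^p$ on the boxes $[0,N]\times[0,N^2]\times[0,N^a]\times[0,N^b]$ when $11\le p\le12$, $a\ge b\ge0$ and $a+b=p/2-3$. We give a short proof that treats this whole range at once. We freeze the fourth variable and iterate the Bourgain--Demeter--Guth inequality for the cubic moment curve against a weight supplied by Weyl differencing. No small-cap decoupling, Poisson summation or dissection into rational arcs is needed. The method also gives the same bound on symmetric boxes.
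\end{abstract}

\maketitle

\section{Introduction}

Write $\e(t)=\exp(2\pi it)$. The moments of the Weyl sum
\[
 \sum_{n=1}^N\e(\alpha_1n+\cdots+\alpha_kn^k)
\]
over the full torus are given, up to a factor $N^\varepsilon$, by Vinogradov's mean value theorem \cite{BDG16}. Applications to the zeta function call for moments over much smaller sets, on which the leading coefficients stay close to zero.

This note concerns one such problem in degree four. For an integer $N\ge2$, an interval $I\subset[N/2,N]$ and real numbers $a,b\ge0$, set $\Gamma(t)=(t,t^2,t^3,t^4)$ and
\begin{align*}
 S_{I,N}(x)&=\sum_{n\in I\cap\mathbb Z}\e(x\cdot\Gamma(n/N)),\\
 \Omega_N(a,b)&=[0,N]\times[0,N^2]\times[0,N^a]\times[0,N^b].
\end{align*}
We give a new proof of the following theorem of G.~Fang, S.~Fang, Guo and He \cite[Theorem~1.1]{FFGH}.

\begin{theorem}\label{thm:main}
Suppose that $11\le p\le12$, $a\ge b\ge0$ and $a+b=\frac p2-3$. For every $\varepsilon>0$, every $N\ge2$ and every interval $I\subset[N/2,N]$,
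\begin{equation}\label{eq:main}
 \int_{\Omega_N(a,b)}|S_{I,N}(x)|^p\,dx\lesssim_\varepsilon N^{p+\varepsilon}.
\end{equation}
\end{theorem}

The box has volume $N^{p/2}$, so \eqref{eq:main} says that the $L^p$ average of $S_{I,N}$ is $O(N^{1/2+\varepsilon})$. This was conjectured by Demeter \cite[Conjecture~8.1]{Demeter}. The case $(p,a,b)=(12,3,0)$ amounts to the cubic case of Vinogradov's mean value theorem, and the case $(12,2,1)$ comes from Bourgain's work on the Lindel\"of hypothesis \cite{Bourgain}. Demeter \cite{Demeter} treated $p=12$ with $3/2\le a\le2$. Glidewell \cite{Glidewell} treated $a\ge2$, $b>0$, by proving a small-cap decoupling theorem in $\mathbb R^4$. His argument uses the high-low method, wave packet pruning, multilinear restriction, and decouplings for the moment curve and the cone. The proof in \cite{FFGH} quotes Glidewell's estimate for $a\ge2$. For $a<2$ it reduces the problem to his decoupling theorem through Poisson summation on rational arcs, a decomposition by curvature, and rescaling. The recent exponential sum estimates of Jeong and Oh \cite{JeongOh} hold in every degree $k\ge4$, but concern boxes on which only the leading coefficient is restricted.

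The only non-elementary result used below is the decoupling theorem of Bourgain, Demeter and Guth for the curve $(t,t^2,t^3)$. It is also an ingredient of \cite{Glidewell}, and a short proof is available in \cite{GLYZ}. The case $(12,3,0)$ shows that some input of this strength is unavoidable.

Our method also allows $x_3$ and $x_4$ to have opposite signs.

\begin{theorem}\label{thm:sym}
Theorem~\ref{thm:main} remains true with $\Omega_N(a,b)$ replaced by the symmetric box
\[
 [0,N]\times[0,N^2]\times[-N^a,N^a]\times[-N^b,N^b].
\]
\end{theorem}

For $11\le p<12$ and $a<2$ we have not found this in the literature. On symmetric boxes square-root cancellation fails when $p<11$ and $b>0$ \cite[Theorem~8.2]{Demeter}. We do not recover the positive-box estimates of \cite{FFGH} with $p<11$, nor the arbitrary bounded coefficients allowed in \cite{Glidewell}.

Here is the idea. Freeze $x_4$ and restrict $x_3$ so that the third derivative of the phase $f$ has a fixed size $L^{-3}$. On intervals of length $L$ the phase is essentially quadratic, and Weyl differencing bounds the square of the sum by an explicit weight depending only on $f''$. A single such weight can be large. However, $f''$ moves steadily from one interval to the next, so the sum $W$ of the weights is usually $O(N^{1+\varepsilon})$. The weights also vary slowly, and this lets us carry the quantity $\int|S_{I,N}|^{12}W^{-5}$ through the decoupling iteration.

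The choice of $L$ and the differencing are those of van der Corput's third derivative test \cite{GK}. Demeter \cite{Demeter} introduced the combination of decoupling with quadratic Weyl sums into this problem. Pointwise bounds on short intervals, and the fact that $f'''$ has a fixed sign on positive boxes, are used in \cite{FFGH}, where the fourth variable is also frozen in the case $p=10$. Our Lemma~\ref{lem:weighted} is a variant of the refined decoupling inequality of Guth, Iosevich, Ou and Wang \cite{GIOW}; see \cite[Theorem~7.5]{DGW} for the cubic curve and \cite{CLPY} for weighted formulations. We prove it directly by the same kind of induction on scales, with the explicit weight replacing the count of wave packets.

\medskip

Section~\ref{sec:weight} introduces the weight and estimates its moments. Section~\ref{sec:dec} proves the weighted decoupling estimate. Section~\ref{sec:main} combines the two into a mean value form of the third derivative test, Proposition~\ref{prop:third}, and deduces Theorem~\ref{thm:main}. Section~\ref{sec:sym}, which is not needed for Theorem~\ref{thm:main}, treats symmetric boxes.

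\medskip

\noindent{\bf Notations.}
We write $X\lesssim Y$ for $X\le CY$, with subscripts listing the parameters on which $C$ may depend, and $X\sim Y$ for $X\lesssim Y\lesssim X$. The value of $\varepsilon>0$ may change from line to line. The distance from $\xi$ to $\mathbb Z$ is $\|\xi\|$, and $\mathbb T=\mathbb R/\mathbb Z$. Sums over $n$, $d$ and $k$ run over integers. When an interval is cut into pieces, each cut point is assigned to exactly one piece.

\medskip

\noindent{\bf Use of AI.} The proofs and the text of this note were produced by an AI system.

\section{Weyl differencing and the weight}\label{sec:weight}

For a real number $L\ge1$, define the $1$-periodic function
\[
 \omega(\xi)=\sum_{|d|\le L}\frac1{1+L\|d\xi\|}\ \ge1.
\]
If $|d|\le L$, then $1+L\|d\xi\|\le(1+L^2|\zeta|)(1+L\|d(\xi+\zeta)\|)$. Hence $\omega$ varies slowly:
\begin{equation}\label{eq:slow}
 \omega(\xi+\zeta)\le(1+L^2|\zeta|)\,\omega(\xi)\qquad(\xi,\zeta\in\mathbb R).
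\end{equation}

\begin{lemma}\label{lem:weyl}
Let $f\in C^3(\mathbb R)$ be real, and let $I\subset\theta$ be bounded intervals with $|\theta|\ge L/2$. Then
\[
 \Bigl|\sum_{n\in I}\e(f(n))\Bigr|^2
 \lesssim\frac{|\theta|}{L}\Bigl(1+L^3\sup_\theta|f'''|\Bigr)^2\int_\theta\omega(f''(t))\,dt.
\]
\end{lemma}

\begin{proof}
Suppose first that $|\theta|\le L$. Fix $t\in\theta$ and write $f=Q+R$, where $Q$ is the quadratic Taylor polynomial of $f$ at $t$. For every interval $I'\subset\theta$, expanding the square gives
\[
 \Bigl|\sum_{n\in I'}\e(Q(n))\Bigr|^2
 \le\sum_{|d|\le L}\Bigl|\sum_{n\in I'\cap(I'-d)}\e(df''(t)n)\Bigr|
 \le\sum_{|d|\le L}\min\Bigl(2L,\frac1{2\|df''(t)\|}\Bigr)
 \le4L\,\omega(f''(t)).
\]
Since $\int_\theta|R'|\le L^3\sup_\theta|f'''|$, partial summation yields
\[
 \Bigl|\sum_{n\in I}\e(f(n))\Bigr|^2\lesssim\Bigl(1+L^3\sup_\theta|f'''|\Bigr)^2L\,\omega(f''(t)).
\]
Averaging over $t\in\theta$ proves this case. If $|\theta|>L$, cut $\theta$ into $\lceil|\theta|/L\rceil$ equal intervals. Their lengths lie in $[L/2,L]$, and the Cauchy--Schwarz inequality finishes the proof.
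\end{proof}

Next we estimate the local averages
\[
 \omega_\delta(z)=\frac1\delta\int_{z-\delta}^{z+\delta}\omega(\xi)\,d\xi.
\]

\begin{lemma}\label{lem:moment}
If $\delta\ge L^{-2}$ and $2\le r\le5$, then
\[
 \int_0^1\omega_\delta(z)^r\,dz\lesssim_\varepsilon L^\varepsilon\bigl(1+L^{-r}\delta^{1-r}\bigr).
\]
\end{lemma}

\begin{proof}
Put $\psi(\xi)=(1+L\|\xi\|)^{-1}$, so that $\omega(\xi)=1+2\sum_{1\le d\le L}\psi(d\xi)$. Every Fourier coefficient of $\psi$ is bounded by $\int_0^1\psi\lesssim L^{-1}\log(2L)$. Thus $\widehat\omega(0)\lesssim\log(2L)$, and by the divisor bound
\[
 |\widehat\omega(k)|=2\Bigl|\sum_{d\mid k,\ 1\le d\le L}\widehat\psi(k/d)\Bigr|\lesssim_\varepsilon L^{\varepsilon-1}\qquad(0<|k|\le L^2).
\]
The function $\chi(u)=(\sin u/u)^2$ is at least $1/2$ on $[-1,1]$, and $\widehat\chi$ is even, bounded and supported in $[-1,1]$. Therefore
\[
 \omega_\delta(z)\le2\int_{\mathbb R}\omega(z+\delta u)\chi(u)\,du
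 =2\sum_{|k|\le1/\delta}\widehat\omega(k)\widehat\chi(\delta k)\e(kz).
\]
The term $k=0$ is $O(\log(2L))$. There are at most $2/\delta$ other terms, each with coefficient $O_\varepsilon(L^{\varepsilon-1})$. By the Hausdorff--Young inequality their sum has $L^r(\mathbb T)$ norm $O_\varepsilon(L^{\varepsilon-1}\delta^{1/r-1})$.
\end{proof}

\section{Decoupling against the weight}\label{sec:dec}

We use \cite[Theorem~1.2]{BDG16}, in dimension three, in the following form. Let $K\ge1$ be an integer, and cut $[0,1]$ into $K$ equal intervals $\kappa$. Given a finite set $\Xi\subset[0,1]$ and complex numbers $c_s$, put
\[
 H_\kappa(y)=\sum_{s\in\Xi\cap\kappa}c_s\,\e\bigl(K^3(y_1s+y_2s^2+y_3s^3)\bigr),
 \qquad w(y)=(1+|y|)^{-300}.
\]
Then, for every $\eta>0$,
\begin{equation}\label{eq:bdg}
 \int_{\mathbb R^3}\Bigl|\sum_\kappa H_\kappa\Bigr|^{12}w
 \lesssim_\eta K^\eta\biggl(\sum_\kappa\Bigl(\int_{\mathbb R^3}|H_\kappa|^{12}w\Bigr)^{1/6}\biggr)^6.
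\end{equation}
This is the cited theorem for the ball of radius $K^3$ about the origin, after a dilation. One passes from densities to point masses by dominated convergence, as in \cite[Section~4]{BDG16}.

Throughout this section, $1\le L\le M$ and $A\ge1$ are real numbers, $J$ is an interval of length $M$, and $I\subset J$ is an interval. We fix a real function $g\in C^3(\mathbb R)$ with
\begin{equation}\label{eq:osc}
 |g'''(t)-g'''(t')|\le AL^{-3}\qquad(t,t'\in J),
\end{equation}
and write
\begin{equation}\label{eq:phase}
 f_\alpha(t)=g(t)+\alpha_1t+\alpha_2t^2+\alpha_3t^3.
\end{equation}
To each interval $\theta\subset J$ we attach two functions on the group $G=\mathbb T\times\mathbb R^2$:
\[
 F_\theta(\alpha)=\sum_{n\in I\cap\theta}\e(f_\alpha(n)),\qquad
 W_\theta(\alpha)=\int_\theta\omega(f_\alpha''(t))\,dt.
\]
Both are additive in $\theta$. Fix $t_*\in J$, put $\delta=AML^{-3}\ge L^{-2}$, and for $z\in\mathbb R$ let
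\[
 \mathcal B_z=\bigl\{\alpha\in G:\ |f_\alpha''(t_*)-z|\le\delta,\ \ |f_\alpha'''(t_*)|\le AL^{-3}\bigr\}.
\]
The map $(\alpha_2,\alpha_3)\mapsto(f_\alpha''(t_*),f_\alpha'''(t_*))$ is affine with determinant $12$, so $|\mathcal B_z|\sim A\delta L^{-3}$.

\begin{lemma}\label{lem:weighted}
For $2\le p\le12$ and $z\in\mathbb R$,
\[
 \int_{\mathcal B_z}|F_J|^pW_J^{1-p/2}\,d\alpha\lesssim_{A,\varepsilon}M^{1+\varepsilon}|\mathcal B_z|.
\]
\end{lemma}

\begin{proof}
We have $|F_J|^pW_J^{1-p/2}\le|F_J|^2+|F_J|^{12}W_J^{-5}$ and $\int_{\mathbb T}|F_J|^2\,d\alpha_1\le2M$. It therefore suffices to treat $p=12$. Put
\[
 \rho(\alpha)=1+\frac{|f_\alpha''(t_*)-z|}{\delta}+\frac{L^3|f_\alpha'''(t_*)|}{A},\qquad
 V_\theta=W_\theta^{-5}\rho^{-13},\qquad
 \mathcal I(\theta)=\int_G|F_\theta|^{12}V_\theta\,d\alpha.
\]
Since $\rho\le3$ on $\mathcal B_z$, it is enough to bound $\mathcal I(J)$. Let $\eta>0$ be small and set $K=\lfloor M^\eta\rfloor+1$.

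\emph{Step 1: One subdivision.} Let $\theta\subset J$ have left endpoint $t_0$ and length $h\ge K^2L$. Cut it into $K$ equal intervals $\theta_1,\dots,\theta_K$. We claim that
\begin{equation}\label{eq:step}
 \mathcal I(\theta)\lesssim_\eta K^\eta\sum_{i=1}^K\mathcal I(\theta_i).
\end{equation}
For $y\in\mathbb R^3$, let
\[
 Q_y(t)=K^3\sum_{j=1}^3y_j\Bigl(\frac{t-t_0}{h}\Bigr)^j,
\]
and let $\beta(y)\in\mathbb R^3$ consist of the coefficients of $t,t^2,t^3$ in $Q_y$. Then $f_{\alpha+\beta(y)}=f_\alpha+Q_y-Q_y(0)$. For an interval $\theta'\subset\theta$, define
\[
 b_{\theta'}(\alpha)=\int_{\mathbb R^3}|F_{\theta'}(\alpha+\beta(y))|^{12}w(y)\,dy.
\]
Apply \eqref{eq:bdg} to the points $s=(n-t_0)/h$, $n\in I\cap\theta$, with coefficients $\e(f_\alpha(n))$. Then use H\"older's inequality and the identity $\sum_iW_{\theta_i}=W_\theta$. For every $\alpha$ this gives
\[
 b_\theta\lesssim_\eta K^\eta\Bigl(\sum_ib_{\theta_i}^{1/6}\Bigr)^6
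 \le K^\eta\,W_\theta^5\sum_ib_{\theta_i}W_{\theta_i}^{-5},
\]
and hence
\begin{equation}\label{eq:pointwise}
 b_\theta V_\theta\lesssim_\eta K^\eta\sum_ib_{\theta_i}V_{\theta_i}.
\end{equation}

To integrate this, we check that translation by $\beta(y)$ hardly changes the weights. Because $h\ge K^2L$, we have $|Q_y''|\le8L^{-2}|y|$ on $\theta$ and $|Q_y'''|\le6L^{-3}|y|$ everywhere. It follows that $|Q_y''(t_*)|\le14\delta|y|$. These bounds and \eqref{eq:slow} show that, for $\theta'\subset\theta$ and all $\alpha$,
\[
 W_{\theta'}(\alpha\pm\beta(y))\le(1+8|y|)W_{\theta'}(\alpha),\qquad
 \rho(\alpha\pm\beta(y))\le(1+20|y|)\rho(\alpha).
\]
So the ratio $V_{\theta'}(\alpha-\beta(y))/V_{\theta'}(\alpha)$ lies between $(1+20|y|)^{-18}$ and $(1+20|y|)^{18}$. By translation invariance of the measure on $G$ and the decay of $w$,
\[
 \int_Gb_{\theta'}V_{\theta'}\,d\alpha
 =\int_G|F_{\theta'}(\alpha)|^{12}\int_{\mathbb R^3}V_{\theta'}(\alpha-\beta(y))w(y)\,dy\,d\alpha
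 \sim\mathcal I(\theta'),
\]
with absolute constants. Integrating \eqref{eq:pointwise} over $G$ now proves \eqref{eq:step}.

\emph{Step 2: Iteration.} Starting from $J$, apply \eqref{eq:step} until the intervals are shorter than $K^2L$, and let $m\ge0$ be the number of rounds. The final intervals $\theta$ satisfy $L\le|\theta|<K^2L$. Hence $K^m\le M$, and so $m\le1/\eta$. We obtain
\[
 \mathcal I(J)\lesssim_\eta M^\eta\sum_\theta\mathcal I(\theta).
\]
By \eqref{eq:osc} we have $1+L^3\sup_J|f_\alpha'''|\le2A\rho(\alpha)$. Lemma~\ref{lem:weyl} therefore gives $|F_\theta|^2\lesssim_AK^2\rho^2W_\theta$ for each final interval, and so
\[
 |F_\theta|^{12}V_\theta\lesssim_AK^{10}|F_\theta|^2\rho^{-3}.
\]
The function $\rho$ does not depend on $\alpha_1$, and $\sum_\theta\int_{\mathbb T}|F_\theta|^2\,d\alpha_1\le2M$. Since $\int_G\rho^{-3}\lesssim|\mathcal B_z|$, we conclude that $\mathcal I(J)\lesssim_{A,\eta}M^{1+11\eta}|\mathcal B_z|$. Take $\eta=\varepsilon/11$.
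\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first recall a classical bound. If $M\ge1$, $I$ is an interval of length at most $M$, and $|c_n|\le1$, then
\begin{equation}\label{eq:sixth}
 \int_{\mathbb T^2}\Bigl|\sum_{n\in I}c_n\e(\alpha_1n+\alpha_2n^2)\Bigr|^p\,d\alpha_1\,d\alpha_2
 \lesssim_\varepsilon M^{p-3+\varepsilon}\qquad(6\le p\le12).
\end{equation}
Indeed, for $p=6$ the integral is at most the number of solutions in $I$ of the quadratic Vinogradov system in six variables. That system is translation invariant and has $O_\varepsilon(M^{3+\varepsilon})$ solutions; this is the elementary quadratic case of \cite[Theorem~1.1]{BDG16}. For larger $p$, bound the extra factors trivially.

\begin{proposition}\label{prop:third}
Let $6\le p\le12$, $0<\lambda\le1$ and $A,M\ge1$. Let $J$ be an interval of length $M$, let $g\in C^3(\mathbb R)$ be real, and define $f_\alpha$ by \eqref{eq:phase}. Denote by $E$ the set of $\alpha_3\in\mathbb R$ for which
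\[
 \lambda\le|f_\alpha'''(t)|\le A\lambda\qquad\text{for all }t\in J.
\]
Then, for every interval $I\subset J$,
\[
 \int_{\mathbb T^2\times E}\Bigl|\sum_{n\in I}\e(f_\alpha(n))\Bigr|^p\,d\alpha
 \lesssim_{A,\varepsilon}M^\varepsilon\lambda\bigl(M^{p/2}+M^2\lambda^{(5-p)/3}\bigr).
\]
\end{proposition}

\begin{proof}
The set $E$ is closed and $|E|\le A\lambda$. If $\lambda<M^{-3}$, then $M^{p-3}\le M^2\lambda^{(5-p)/3}$, and the claim follows from \eqref{eq:sixth}. So we may assume that $L=\lambda^{-1/3}$ lies in $[1,M]$, and that $E$ is nonempty. For $\alpha_3\in E$ the function $f_\alpha'''$ has a fixed sign on $J$, which gives \eqref{eq:osc}. We use the notation of Section~\ref{sec:dec}, where now $\delta=AM\lambda$.

Let $\alpha\in\mathcal B_z$ with $\alpha_3\in E$. Then $f_\alpha''$ is monotone on $J$ and maps $J$ into $[z-2\delta,z+2\delta]$. The substitution $\xi=f_\alpha''(t)$ gives
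\[
 W_J(\alpha)\le\frac1\lambda\int_{z-2\delta}^{z+2\delta}\omega(\xi)\,d\xi=2AM\,\omega_{2\delta}(z).
\]
By Lemma~\ref{lem:weighted},
\[
 \int_{\mathcal B_z\cap\{\alpha_3\in E\}}|F_J|^p\,d\alpha
 \lesssim_{A,\varepsilon}M^{p/2+\varepsilon}\,\delta\lambda\,\omega_{2\delta}(z)^{p/2-1}.
\]
Integrate this over $z\in[0,2]$. For fixed $\alpha_3\in E$, the condition $\alpha\in\mathcal B_z$ confines $\alpha_2$ to an interval of length $\delta$ whose center is $z/2$ plus a constant. As $F_J$ is $1$-periodic in $\alpha_2$, the left side integrates to $2\delta\int_{\mathbb T^2\times E}|F_J|^p$. Lemma~\ref{lem:moment} with $r=p/2-1$ now yields
\[
 \int_{\mathbb T^2\times E}|F_J|^p\,d\alpha
 \lesssim_{A,\varepsilon}M^{p/2+\varepsilon}\lambda\bigl(1+L^{1-p/2}(M\lambda)^{2-p/2}\bigr).
\]
Substituting $L=\lambda^{-1/3}$ gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
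Fix $x_4$, and put $g(t)=x_4(t/N)^4$ and $\alpha_j=x_j/N^j$ for $j=1,2,3$. Then $S_{I,N}(x)=\sum_{n\in I}\e(f_\alpha(n))$, we have $dx_1\,dx_2\,dx_3=N^6\,d\alpha$, and
\begin{equation}\label{eq:third}
 N^3f_\alpha'''(t)=6x_3+24x_4\,t/N.
\end{equation}
By \eqref{eq:sixth}, the part of $\Omega_N(a,b)$ with $x_3,x_4\le1$ contributes $O_\varepsilon(N^{p+\varepsilon})$. The rest is covered by $O(\log N)$ shells
\[
 T/2<\max(x_3,x_4)\le T,\qquad T=2^{-j}N^a\ge1,\quad j=0,1,\dots.
\]
Since $x_3,x_4\ge0$, on such a shell \eqref{eq:third} lies between $T$ and $30T$ for all $t\in J=[N/2,N]$. Apply Proposition~\ref{prop:third} with $M=N/2$, $A=30$ and $\lambda=T/N^3$; here $\lambda\le1$ because $a\le3$. For each $x_4$, the integral over the corresponding slice of the shell satisfies
\begin{equation}\label{eq:slice}
 \int|S_{I,N}(x)|^p\,dx_1\,dx_2\,dx_3
 \lesssim_\varepsilon N^\varepsilon\bigl(N^{p/2+3}\,T+N^p\,T^{(8-p)/3}\bigr).
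\end{equation}
On the shell we have $0\le x_4\le\min(T,N^b)$, so its total contribution is
\begin{equation}\label{eq:shell}
 \lesssim_\varepsilon N^\varepsilon\bigl(N^{p/2+3+a+b}+N^p\,T^{(11-p)/3}\bigr)\lesssim N^{p+\varepsilon},
\end{equation}
because $a+b=p/2-3$ and $p\ge11$. Summing over $T$ proves \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sym}}\label{sec:sym}

On a symmetric box $f_\alpha'''$ can vanish. We handle this by applying Proposition~\ref{prop:third} on the intervals of a Whitney decomposition around its zero.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We keep the notation of the preceding proof. The region $|x_3|\le8$, $|x_4|\le1$ is covered by \eqref{eq:sixth}. In the region $|x_3|\ge8\max(1,|x_4|)$, the absolute value of \eqref{eq:third} lies between $3|x_3|$ and $9|x_3|$ on $[N/2,N]$. Thus \eqref{eq:slice} and \eqref{eq:shell} hold on the shells $T/2<|x_3|\le T$ of this region. It remains to consider
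\[
 1\le|x_4|\le N^b,\qquad|x_3|\le8|x_4|.
\]
Fix $x_4$, and put $\mu=|x_4|/N^4$ and $M_0=\mu^{-1/4}\in[1,N]$. Then $|\alpha_3|\le8\mu N$ and
\[
 |f_\alpha'''(t)|=24\mu|t-t_c|,\qquad t_c=-\frac{Nx_3}{4x_4}\in[-2N,2N].
\]
Consider the grid of intervals $[jM,(j+1)M)$ with $j\in\mathbb Z$ and $M\in\{M_0,2M_0,4M_0,\dots\}$. For each $\alpha_3$, select the maximal grid intervals $J$ with $\operatorname{dist}(J,t_c)\ge|J|$. They are disjoint, and they cover the line except for an interval $J_c$ of length at most $3M_0$. By maximality, $|J|\le|t-t_c|\le4|J|$ for all $t$ in a selected interval $J$. So $O(1)$ intervals of each length are selected, and those meeting $I$ have length at most $3N$. H\"older's inequality gives
\[
 |S_{I,N}(x)|^p\lesssim_\varepsilon N^\varepsilon
 \biggl(\Bigl|\sum_{n\in I\cap J_c}\e(f_\alpha(n))\Bigr|^p
 +\sum_{J\text{ selected}}\Bigl|\sum_{n\in I\cap J}\e(f_\alpha(n))\Bigr|^p\biggr).
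\]

The interval $J_c$ does not depend on $\alpha_1$ or $\alpha_2$. By \eqref{eq:sixth}, the $\alpha$-integral of the first term is
\[
 \lesssim_\varepsilon N^{1+\varepsilon}\mu M_0^{p-3}=N^{1+\varepsilon}\mu^{(7-p)/4}.
\]
Now fix a grid interval $J$ of length $M\le3N$, and put $\lambda=\mu M/3\le1$. Whenever $J$ is selected, we have $\lambda\le|f_\alpha'''|\le288\lambda$ on $J$, so Proposition~\ref{prop:third} applies. There are $O(N/M)$ grid intervals of length $M$ meeting $I$, and together they contribute
\[
 \lesssim_\varepsilon N^{1+\varepsilon}\mu\bigl(M^{p/2}+M^{(11-p)/3}\mu^{(5-p)/3}\bigr)
 \lesssim N^{1+\varepsilon}\bigl(\mu N^{p/2}+\mu^{(7-p)/4}\bigr),
\]
where we used $p\ge11$ and $M\ge\mu^{-1/4}$. Sum over the $O(\log N)$ values of $M$ and multiply by the Jacobian $N^6$. The integral of $|S_{I,N}|^p$ over $x_1,x_2$ and $|x_3|\le8|x_4|$ is then
\[
 \lesssim_\varepsilon N^\varepsilon\bigl(N^{p/2+3}|x_4|+N^p|x_4|^{(7-p)/4}\bigr).
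\]
Since $2b\le p/2-3$ and $(7-p)/4\le-1$, integrating over $1\le|x_4|\le N^b$ gives $O_\varepsilon(N^{p+\varepsilon})$.
\end{proof}

\end{document}
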